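\documentclass[aps,prl,twocolumn,amssymb,amsmath]{revtex4-2}
\usepackage[utf8]{inputenc}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Phase separation and devil's staircases of Rydberg dressed spin-1/2 fermions in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong coupling phase diagram of Rydberg dressed spin-1/2 fermions in a one dimensional lattice is rigorously determined up to quarter filling, for a core radius of four sites and with the full van der Waals tail. For all sufficiently weak tunneling, the gas separates into two incompressible phases at densities between $1/5$ and $1/3$ and between $2/5$ and $1/2$. These end points are exact at nonzero tunneling. At the remaining densities the classical ground states form devil's staircases, and any coexistence region shrinks to zero with the tunneling. The proof uses a general stability theorem for phase coexistence in one dimension that allows power-law interactions and needs no spin gap.
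\end{abstract}
\maketitle

Ultracold atoms in optical lattices can now be imaged one site at a time, so that the spatial structure of a many-body state is directly measurable~\cite{Gross}. Rydberg dressing equips these atoms with a repulsion that is flat inside a tunable core and decays as $1/r^6$ outside it~\cite{Zeiher}. This interaction has been realized for itinerant $^6$Li fermions~\cite{Guardado}.

In one dimension (1D) a soft core favors clusters, and simulations have found cluster liquids on the lattice~\cite{Mattioli,Botzung} and in the continuum~\cite{Yu}. For dressed spin-1/2 fermions, Lee, Volkov, DeSalvo, and Pixley~\cite{Lee} observed domains of density $2/5$ and $1/2$ in a density matrix renormalization group (DMRG) study of 400 sites. They proposed that incommensurate fillings phase separate at strong coupling. Exact results are scarcer. The classical continuum problem is solved at a discrete set of densities~\cite{Edwin}, and convex lattice interactions give a devil's staircase with no phase separation~\cite{Hubbard,Pokrovsky,Bak}. To our knowledge, phase separation of the dressed Fermi gas has not been established in the thermodynamic limit.

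Here we prove that it occurs and find its boundaries, for the core radius studied in Ref.~\cite{Lee}. The result is summarized in Table~\ref{tab:phase}. The domains seen in DMRG correspond to a coexistence interval that is exactly $[2/5,1/2]$. There is also a second, wider interval $[1/5,1/3]$. Incommensurate filling alone does not cause phase separation, since the other densities below $1/2$ form staircases instead.

\begin{table}[b]
\caption{Strong coupling phases for $r_c=4$. Digits give the occupations of a unit cell. Particle-hole symmetry gives the same diagram for $\rho\to2-\rho$.}
\label{tab:phase}
\begin{ruledtabular}
\begin{tabular}{lll}
$\rho$ & $t=0$ & small $t>0$\\ \hline
$0$ to $1/5$ & staircase of atoms & no wide coexistence\\
$1/5$ to $1/3$ & $10000$ and $200000$ & phase separated\\
$1/3$ to $2/5$ & staircase of pairs & no wide coexistence\\
$2/5$ to $1/2$ & $20000$ and $210000$ & phase separated
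\end{tabular}
\end{ruledtabular}
\end{table}

{\it Model and Approach}:
We consider $N$ atoms on an open chain of $L$ sites with unit spacing,
\begin{align}
H&=-t\sum_{x,\sigma}(c^\dagger_{x+1,\sigma}c_{x,\sigma}+\mathrm{h.c.})+W,\label{eq:H}\\
W&=\frac12\sum_{x,y}v(x-y)n_xn_y-\frac{v(0)}2N,\nonumber
\end{align}
where $n_x\in\{0,1,2\}$ and $v(r)=[1+(r/r_c)^6]^{-1}$. Thus $W$ counts each pair of atoms once. Up to a multiple of $N$, this is the model of Ref.~\cite{Lee} in units of their $2U/r_c^6$.

Let $e_t(\rho)$ be the ground state energy per site as $L\to\infty$ with $N/L\to\rho$. It is convex in $\rho$. A linear piece is a density jump at fixed chemical potential, and a cusp is an incompressible phase. Since each atom has kinetic energy at least $-2t$, and classical configurations are trial states,
\begin{equation}
e_0(\rho)-2t\rho\le e_t(\rho)\le e_0(\rho).\label{eq:sandwich}
\end{equation}

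{\bf Theorem 1.} {\it Let $r_c=4$. There is $t_0>0$ such that the following hold for $0\le t\le t_0$.}

(a) {\it $e_t$ is linear on $[1/5,1/3]$ and on $[2/5,1/2]$. It has a cusp at each of the four end points, of size bounded below uniformly in $t$.}

(b) {\it Let $\rho$ lie in one of these intervals, $[\rho_A,\rho_B]$, and let $\ell$ be a multiple of $30$. In any ground state, as $L\to\infty$, a randomly placed block of $\ell$ sites holds exactly $\rho_A\ell$ or exactly $\rho_B\ell$ atoms with probability at least $1-O(t^{4/5})$, uniformly in $\ell$.}

(c) {\it On $[0,1/5]$ and $[1/3,2/5]$, $e_0$ is given by Eqs.~\eqref{eq:low} and \eqref{eq:mid}. It is strictly convex there, with a cusp at every interior rational density. The maximal width of a linear piece of $e_t$ in these ranges tends to zero as $t\to0$.}

Part (b) excludes a homogeneous state of intermediate density, which linearity of the energy alone would not do. Parts (a) and (b) also hold for $r_c$ near 4. We first solve the classical problem and then restore the tunneling. Complete proofs are in the Supplemental Material.

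{\it Classical limit}:
For a periodic configuration, define its excess grand potential per period,
\begin{equation}
\Omega=W-\mu N+PL ,
\end{equation}
where $P$ is the pressure. Fix a finite set of periodic patterns, closed under translation, which we call crystals. Let $M-1$ be a common period. Call a window of $2M$ sites a {\it defect} if the configuration does not follow a crystal there (the Supplemental Material gives the precise definition), and let $\cD$ count the defects. The {\it Peierls condition} holds at $(\mu,P)$ if $\Omega=0$ for the crystals and, for some $\kappa>0$,
\begin{equation}
\Omega\ge\kappa\,\cD\label{eq:peierls}
\end{equation}
for all periodic configurations. We prove this for $r_c=4$ at two points,
\begin{align}
(\mu_1,P_1)&=(1.342794\ldots,\ 0.226113\ldots),\nonumber\\
(\mu_2,P_2)&=(2.802647\ldots,\ 0.751277\ldots).\label{eq:points}
\end{align}
The crystals are $10000$ and $200000$ at the first point. At the second they are $20000$, $210000$, and its mirror image $120000$. Intuitively, neighboring clusters from two different crystals would prefer a distance between the two crystal spacings, which the lattice does not offer.

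For the other densities, let $\bar v$ interpolate $v$ linearly between integers. For $\rho\le1/5$ the ground states are Hubbard's Wigner lattices~\cite{Hubbard}, with
\begin{equation}
e_0(\rho)=\rho\sum_{k\ge1}\bar v(k/\rho).\label{eq:low}
\end{equation}
For $1/3\le\rho\le2/5$ the atoms bind into pairs with mean spacing $d=2/\rho$. A fraction $\xi$ of the pairs is split over two adjacent sites, and
\begin{align}
e_0(\rho)&=\Phi_*(d)/d,\qquad \Phi_*(d)=\min_{0\le\xi\le1}\Phi(d,\xi),\label{eq:mid}\\
\Phi(d,\xi)&=1-[1-v(1)]\xi\nonumber\\
&\quad+\sum_{k\ge1}\big[2\bar v(kd)+\bar v(kd+\xi)+\bar v(kd-\xi)\big].\nonumber
\end{align}
Staircases of rigid dimers are known for other nonconvex interactions~\cite{JM,Lan}. Here the pairs can also change their width.

{\it Strong coupling limit}:
Equation~\eqref{eq:sandwich} cannot prove phase separation, because an arbitrarily small correction can make a linear piece strictly convex. The usual tool is quantum Pirogov-Sinai theory~\cite{BKU,DFF}, which assumes rapidly decaying interactions and finitely many classical ground states. Our interaction is a power law, and every cluster with an odd number of atoms carries a free spin at $t=0$. Peierls arguments without a gap have been developed for symmetry breaking~\cite{Yin}, but no symmetry relates our two densities. We use the following result, which applies to any core radius.

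{\bf Theorem 2.} {\it Let $v$ be any even interaction with $\sum_{r>0}r|v(r)|<\infty$. Suppose the Peierls condition holds at $(\mu_*,P_*)$, with crystals of densities $\rho_\alpha$. There is $\epsilon_0>0$ such that, for $0\le t\le\epsilon_0$ and $|\mu-\mu_*|\le\epsilon_0$,}
\begin{equation}
\max_{0\le\rho\le2}\,[\mu\rho-e_t(\rho)]=\max_\alpha\,[\mu\rho_\alpha-e_t(\rho_\alpha)].\label{eq:thm2}
\end{equation}

The idea is that a state with the wrong density must contain a defect, although that defect may be delocalized. We locate it by a smooth binary search. Halving a search region of length $\ell$ costs kinetic energy $O(t/\sqrt\ell)$, so the whole search costs $O(t)$, whatever the system size. Once located, the defect is cut out, which gains an energy of order $\kappa$. The argument uses only the occupations and makes no assumption about the spins.

Theorem 1(a) follows. At either point in Eq.~\eqref{eq:points}, the right side of Eq.~\eqref{eq:thm2} is the maximum of two linear functions of $\mu$. By Eq.~\eqref{eq:sandwich} they cross at a point $\mu_t$ with $|\mu_t-\mu_*|\le10t$. Take $t\le\epsilon_0/20$. The density is then exactly $\rho_A$ on an interval of length at least $\epsilon_0/2$ below $\mu_t$, and exactly $\rho_B$ on such an interval above it. This gives the cusps. Both densities are maximizers at $\mu_t$, so convexity makes $e_t$ linear between them.

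Two features differ from the DMRG picture of Ref.~\cite{Lee}, obtained at $t=0.05$ in our units. First, the density $2/5$ phase is incompressible for $t\le t_0$, so gapless charge ``puddles'' at that density require larger tunneling. Second, by the Lieb-Mattis theorem~\cite{LM}, the ground state of Eq.~\eqref{eq:H} for even $N$ and any $t>0$ is a unique singlet. The exact ground state therefore has no staggered magnetization.

{\it Conclusion}:
We have proved that dressed spin-1/2 fermions phase separate in two density intervals below quarter filling, with end points that weak tunneling does not shift. The number statistics in Theorem 1(b) are the kind of signature that a quantum gas microscope measures. Our $t_0$ is not optimized, and the proof does not reach $t=0.05$. It also leaves open the range $1/2<\rho<3/2$, and the possibility of narrow coexistence regions inside the staircases at $t>0$.

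\begin{thebibliography}{99}
\bibitem{Gross} C. Gross and W. S. Bakr, Nat. Phys. {\bf 17}, 1316 (2021).
\bibitem{Zeiher} J. Zeiher {\it et al.}, Nat. Phys. {\bf 12}, 1095 (2016).
\bibitem{Guardado} E. Guardado-Sanchez {\it et al.}, Phys. Rev. X {\bf 11}, 021036 (2021).
\bibitem{Mattioli} M. Mattioli, M. Dalmonte, W. Lechner, and G. Pupillo, Phys. Rev. Lett. {\bf 111}, 165302 (2013).
\bibitem{Botzung} T. Botzung, G. Pupillo, P. Simon, R. Citro, and E. Ercolessi, arXiv:1909.12168.
\bibitem{Yu} S. Yu and L. Sanchez-Palencia, arXiv:2607.13623.
\bibitem{Lee} J. Lee, P. A. Volkov, B. J. DeSalvo, and J. H. Pixley, arXiv:2209.03368.
\bibitem{Edwin} R. Edwin, arXiv:2405.11428.
\bibitem{Hubbard} J. Hubbard, Phys. Rev. B {\bf 17}, 494 (1978).
\bibitem{Pokrovsky} V. L. Pokrovsky and G. V. Uimin, J. Phys. C {\bf 11}, 3535 (1978).
\bibitem{Bak} P. Bak and R. Bruinsma, Phys. Rev. Lett. {\bf 49}, 249 (1982).
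\bibitem{JM} J. J\k{e}drzejewski and J. Mi\k{e}kisz, arXiv:cond-mat/9903163.
\bibitem{Lan} Z. Lan, J. Min\'a\v{r}, E. Levi, W. Li, and I. Lesanovsky, arXiv:1504.07934.
\bibitem{BKU} C. Borgs, R. Koteck\'y, and D. Ueltschi, Commun. Math. Phys. {\bf 181}, 409 (1996).
\bibitem{DFF} N. Datta, R. Fern\'andez, and J. Fr\"ohlich, J. Stat. Phys. {\bf 84}, 455 (1996).
\bibitem{Yin} C. Yin and A. Lucas, arXiv:2603.13212.
\bibitem{LM} E. Lieb and D. Mattis, Phys. Rev. {\bf 125}, 164 (1962).
\bibitem{GC} R. B. Griffiths and W. Chou, Phys. Rev. Lett. {\bf 56}, 1929 (1986).
\bibitem{IMS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, {\it Schr\"odinger Operators} (Springer, 1987), Ch. 3.
\end{thebibliography}

\clearpage
\onecolumngrid
\appendix
\section*{Supplemental Material}

The first three sections treat the classical problem at $r_c=4$. The last two prove Theorem 2 and Theorem 1(b). All decimals are evaluations of the stated formulas.

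We first define defects precisely. A {\it height} of a configuration is an integer function $h$ with $h(x)-h(x-1)=n_x$. It is unique up to a constant. A {\it crystal height} is any height of any crystal. Two different crystal heights never agree on $M$ consecutive sites. A window of $2M$ sites is a defect if $h$ does not equal a crystal height on it. On a longer interval containing no defect, $h$ equals a single crystal height.

\section{Cluster decomposition}

Write $v_r=v(r)=4096/(4096+r^6)$. It is strictly convex on the integers $r\ge3$, and
\begin{center}
\begin{tabular}{c|cccccc}
$r$&1&2&3&4&5&6\\
$v_r$&0.999756&0.984615&0.848912&0.5&0.207697&0.080706\\ \hline
$r$&7&8&10&11&12&13\\
$v_r$&0.033644&0.015385&0.004079&0.002307&0.001370&0.000848
\end{tabular}
\end{center}
The crystals $10000$, $200000$, $20000$, $210000$ have energies per cell $0.212227$, $1.328907$, $1.848908$, $3.900277$. Setting $\Omega=0$ for the first two gives point 1 of Eq.~\eqref{eq:points}, and for the last two gives point 2. We also use an auxiliary point 0, with $P_0=0.515$ and $\mu_0=2.209454\ldots$ chosen so that $\Omega=0$ for $200000$.

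Order the atoms along the chain, and call the distance between consecutive atoms a gap. A {\it cluster} is a maximal group whose gaps are at most 2, and we label it by those gaps. We write $S$ for a single atom, $D=(0)$ for a doublon, and $T=(0,1)$ for the triple in either orientation. A gap $g\ge3$ between consecutive clusters is a {\it bond}.

{\it Removing atoms.} By repeating the configuration we may take its period to be at least 100. Removing an atom whose interaction energy exceeds $\mu$ lowers $\Omega$.
\begin{itemize}
\item At point 1, an inner atom of a cluster has energy at least $2v_2>1.96$. We can therefore reduce to clusters of at most two atoms.
\item For $\mu<2.24$, the second of four consecutive atoms of a cluster has energy at least $2v_2+v_4>2.46$. We can reduce to clusters of at most three atoms.
\item At point 2, four consecutive atoms of a cluster include one with energy at least $2v_2+v_3>2.818$, unless their gaps are $(2,2,2)$. The middle atom of $(2,2,2,2)$ has energy above $2.96$. We can reduce to clusters of at most three atoms, and $(2,2,2)$.
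\end{itemize}
Each removal lowers $\Omega$ by at least $0.015$ and changes $\cD$ by at most $2M$. The empty configuration has $\Omega=PL$. It thus suffices to prove Eq.~\eqref{eq:peierls} for nonempty reduced configurations.

For a cluster $X$ of $m$ atoms, let $o(X)$ be its internal energy plus $P\times\mathrm{width}-\mu m$. Let $I(g)$ be the interaction of two clusters whose facing ends are a distance $g$ apart. Then
\begin{equation}
\Omega=\sum_{X}o(X)+\sum_{\rm bonds}[Pg+I(g)]+\text{tail},\label{eq:decomp}
\end{equation}
where the tail contains the nonnegative interactions of $k$th neighbor clusters with $k\ge2$.

{\it A bound on bonds.} For an end of a cluster, let $Z=\sum0.4^{\,j}$, summed over the distances $j$ of the cluster's atoms from that end. Call the end {\it loose} if its outermost atom has no other atom within distance 1. With $\beta=\ln2.5$, define
\begin{equation}
w=\frac b2+\frac P\beta\ln Z-\zeta\,\mathbf 1_{\rm loose},\qquad b=4P+\frac P\beta\Big(1+\ln\frac\beta{2P}\Big).
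\end{equation}
At points 1, 0, 2 we take $\zeta=0,\ 0.082,\ 0.16$, and we have $b=1.325481,\ 2.556300,\ 3.419501$. We claim that every bond, with end weights $w$ and $w'$, satisfies
\begin{equation}
Pg+I(g)\ge w+w'.\label{eq:bond}
\end{equation}
First, $v_r\ge\frac12\,0.4^{\,r-4}$ for $r\ge4$. This is checked directly up to $r=7$, and beyond that $v_{r+1}/v_r\ge(7/8)^6>0.4$. Second,
\[
Pg+\tfrac12ZZ'\,0.4^{\,g-4}=b+\frac P\beta\ln ZZ'+\sigma,\qquad \sigma=\frac P\beta(z-1-\ln z)\ge0,\qquad z=\frac{\beta ZZ'}{2P}\,0.4^{\,g-4}.
\]
This proves Eq.~\eqref{eq:bond} for $g\ge4$. For $g=3$, each of the $\nu$ pairs of atoms at distance 3 falls short of the exponential by $1.25-v_3<0.4011$. We therefore need $\sigma+\zeta\times(\text{number of loose ends})\ge0.4011\nu$. Here $z>1$, so $\sigma$ increases with $ZZ'$ and decreases with $P$. The following lower bounds on $\sigma$ cover all cases; a blank entry is bounded by the nearest one above it.
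\begin{center}
\begin{tabular}{l|cccccc}
loose ends&2&1&1&0&0&0\\
$\nu$&1&1&2&1&2&4\\
least $ZZ'$&1&1.4&2&1.96&2.8&4\\ \hline
point 2&0.084&0.308&0.76&0.73&1.48&2.69\\
point 0&0.238&0.549&1.09&&&\\
point 1&0.60&&&&&
\end{tabular}
\end{center}

Finally, let $C(X)$ be $o(X)$ plus the weights $w$ of both ends of $X$. Up to reflection, the clusters that remain are as follows.
\begin{center}
\begin{tabular}{c|ccc|rrr}
$X$&internal energy&$Z_{\rm left},Z_{\rm right}$&loose ends&$C$, point 1&$C$, point 0&$C$, point 2\\ \hline
$S$&0&1, 1&2&$-0.0173$&0.1828&0.2969\\
$D$&1&2, 2&0&$-0.0180$&$-0.0834$&$-0.0492$\\
$(1)$&$v_1$&1.4, 1.4&0&0.0318&0.0304&0.1170\\
$(2)$&$v_2$&1.16, 1.16&2&0.1500&0.1548&0.2248\\
$T$&$1+2v_1$&2.4, 1.8&0&&0.2649&$-0.0379$\\
$(1,1)$&$2v_1+v_2$&1.56, 1.56&0&&0.4419&0.2274\\
$(0,2)$&$1+2v_2$&2.16, 1.32&1&&0.4341&0.1824\\
$(1,2)$&$v_1+v_2+v_3$&1.464, 1.224&1&&0.5521&0.4169\\
$(2,2)$&$2v_2+v_4$&1.1856, 1.1856&2&&0.4845&0.4451\\
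$(2,2,2)$&$3v_2+2v_4+v_6$&1.1897, 1.1897&2&&&0.7160
\end{tabular}
\end{center}

\section{Peierls condition at the coexistence points}

Call $S$ and $D$ {\it good} at point 1, and $D$ and $T$ good at point 2. All other clusters are {\it bad}. Let $T_2$ and $T_1$ denote the doubly and singly occupied ends of $T$. A bond is {\it regular} if it occurs in one of the crystals. A run of regular bonds is a piece of a single crystal.

{\it Nearest clusters.} Split each $o(X)$ into shares $a$ assigned to its two ends. For a good $S$ or $D$ the shares are equal. For $T$ at point 2, take $a(T_2)=-2.4583$, which leaves $a(T_1)=-2.19885$. For a bad cluster take $a=C/2-w$. The first two sums in Eq.~\eqref{eq:decomp} become the sum over bonds of
\[
c(g)=Pg+I(g)+a+a'.
\]
Since $c$ is convex in $g\ge3$, the following table controls all bonds between good clusters. The last column is used below.
\begin{center}
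\begin{tabular}{c|c|l|c|rrr|l}
point&ends&$I(g)$&$g_0$&$c(g_0-1)$&$c(g_0)$&$c(g_0+1)$&$u,u'$ for $g=g_0$\\ \hline
1&$SS$&$v_g$&5&0.0617&$-0.0045$&0.0946&$v_{10}/2$ each (regular)\\
1&$DD$&$4v_g$&6&0.2758&$-0.0061$&0.0318&$2v_{12}$ each (regular)\\
1&$SD$&$2v_g$&6&0.0318&0.0039&0.1359&0, 0\\ \hline
2&$DD$&$4v_g$&5&0.3998&$-0.0181$&0.2252&$2v_{10}$ each (regular)\\
2&$T_1T_2$&$2v_g+5v_{g+1}+2v_{g+2}$&5&0.5479&$-0.0146$&0.2109&$I(11)/2$ each (regular)\\
2&$DT_2$&$4v_g+2v_{g+1}$&5&0.6596&$-0.0124$&0.1368&0.0127, 0.0053\\
2&$DT_1$&$2v_g+4v_{g+1}$&5&0.3344&$-0.0069$&0.3022&0.0092, 0.0035\\
2&$T_1T_1$&$v_g+4v_{g+1}+4v_{g+2}$&5&0.2610&0.0238&0.3868&\\
2&$T_2T_2$&$4v_g+4v_{g+1}+v_{g+2}$&5&1.0000&0.0270&0.0638&
\end{tabular}
\end{center}
For bonds touching a bad cluster, Eq.~\eqref{eq:bond} gives $c\ge(a+w)+(a'+w')$. At point 1, $a+w$ is at least $-0.0091$ at a good end and at least $0.0159$ at a bad end. At point 2 it is at least $-0.0246$, $-0.0308$, $-0.0072$ at $D$, $T_2$, $T_1$, and at least $0.0584$ at a bad end.

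{\it Second neighbors.} Give each bond numbers $u,u'$ at its two ends, as in the table. For every bond not assigned there, set $u=0$ at a bad cluster. At a good cluster set $u=-0.0028$ at point 1; at point 2 set $u=-0.0127$ at $D$ and $u=-0.0066$ at $T$.

When two bonds meet at a cluster, the interaction of the two outer clusters is at least the sum of the two values of $u$ there. If one of the bonds is unassigned, that sum is nonpositive and the claim is trivial. At point 1 the other cases follow from $2v_{11}>v_{10}/2$ or are immediate. At point 2, the outer ends are 10 apart when the middle cluster is $D$, and 11 apart when it is $T$. The other cases can be read from the following interactions.
\begin{center}
\begin{tabular}{c|cccccc}
outer ends&$DD$&$DT_2$&$DT_1$&$T_1T_2$&$T_1T_1$&$T_2T_2$\\ \hline
$I(10)$&0.016317&0.020931&0.017386&0.022432&0.018786&0.026914\\
$I(11)$&0.009227&0.011967&0.010093&0.013159&&
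\end{tabular}
\end{center}

{\it Further neighbors.} Let $\tau_k$ be the interaction of $k$th neighbor clusters in a crystal. For $k\ge3$ we have $\tau_k\le0.352k^{-6}$ at point 1 and $\tau_k\le1.049k^{-6}$ at point 2. A run of $q$ regular bonds contains at least $q-(k-1)$ such terms. Since $\sum_{k\ge3}(k-1)k^{-6}<0.00397$, the run contributes at least $q\sum_{k\ge3}\tau_k-\lambda$, with $\lambda=0.0014$ at point 1 and $\lambda=0.0042$ at point 2.

A regular bond has $c+u+u'+\sum_{k\ge3}\tau_k=0$, because $\Omega=0$ for the crystals. Unless the configuration is a crystal, the number of runs is at most the number of irregular bonds. Hence
\begin{equation}
\Omega\ge\sum_{\rm irregular\ bonds}(c+u+u'-\lambda).
\end{equation}
By the values above, every term exceeds $0.001$. The smallest are $SD$ with $g=6$ at point 1, giving $0.0025$, and $DT_2$ and $DT_1$ with $g=5$ at point 2, giving $0.0014$ and $0.0016$. Each term is also at least $Pg$ minus a constant. An irregular bond accounts for at most a constant times $g$ defects, so Eq.~\eqref{eq:peierls} follows.

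The condition persists for $r_c$ near 4. Change $v$ by $\delta v$, and retune $(\mu,P)$ so that the crystals keep $\Omega=0$. Any configuration other than a crystal consists of $O(\cD)$ crystalline stretches and $O(\cD)$ further sites. Each of these changes $\Omega$ by $O(\sum_r r|\delta v(r)|+|\delta\mu|+|\delta P|)$. For a small change, Eq.~\eqref{eq:peierls} therefore holds with $\kappa/2$.

\section{Devil's staircases}

{\it Densities up to $1/5$.} We follow Hubbard~\cite{Hubbard}. On $[0,5]$, replace $\bar v$ by the continuation of its linear piece on $[5,6]$. The result is a convex function lying below $v$ at the integers. Since $k$th neighbor atoms have mean distance $k/\rho\ge5$, Jensen's inequality gives Eq.~\eqref{eq:low} as a lower bound. The positions $\lfloor j/\rho\rfloor$ attain it.

{\it Densities from $1/3$ to $2/5$.} Call $D$ and $(1)$ {\it pairs}. Consider a configuration of pairs with all bonds at least 5, mean spacing $d$, and mean pair width $\xi$. The four distances between $k$th neighbor pairs have means $kd$, $kd$, $kd+\xi$, $kd-\xi$. By Jensen's inequality the energy per pair is at least $\Phi(d,\xi)$. Conversely, place atoms at $\lfloor jd+\varphi\rfloor$ and $\lfloor jd+\varphi+\xi\rfloor$. The energy per pair, averaged over $\varphi\in[0,1)$, equals $\Phi(d,\xi)$. It remains to exclude other clusters.

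The function $\Phi$ is jointly convex, so $\Phi_*$ is convex on $d\ge5$. For $5\le d\le6$, the optimal $\xi$ is at most $\min(d-5,6-d)$. Indeed, beyond that value the $k=1$ term has $\xi$-derivative above $0.07$, while $1-v_1<0.00025$. Therefore
\[
0\le\Phi(d,0)-\Phi_*(d)\le0.00025\min(d-5,6-d).
\]
The slope of $\Phi(d,0)$ is $-4\sum_kk(v_{5k}-v_{5k+1})=-0.5239$ at $d=5^+$ and $-4\sum_kk(v_{6k-1}-v_{6k})=-0.5162$ at $d=6^-$.

Fix $d\in(5,6)$ and choose a supporting line, $\Phi_*(d')+Pd'-2\mu\ge0$ for all $d'\ge5$, with equality at $d$. The slopes just found give $P=P_0+\delta$ with $0\le\delta\le0.01$. Taking $d'=6$ gives $\mu\le\mu_0+3\delta<2.24$. We show that $\Omega\ge0$ for every configuration at this $(\mu,P)$, which gives the lower bound in Eq.~\eqref{eq:mid}.

First remove atoms as above. Then widen to 5 any shorter bond between two pairs. Each unit step lowers $\Omega$, because it gains at least $(v_4+2v_5+v_6)-(v_5+2v_6+v_7)>0.59>P$. If only pairs remain, the Jensen bound gives $\Omega\ge0$.

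Otherwise the remaining clusters cut the pairs into runs. Since $g\ge3$, Eq.~\eqref{eq:bond} holds at pressure $P$ with the point 0 weights increased by $3\delta/2$. Apply it to every bond touching a cluster that is not a pair, and drop all tail terms not internal to a run. A cluster of $m$ atoms that is not a pair then contributes at least
\[
C+(3+\mathrm{width}-3m)\delta\ge0.144 .
\]
A run contributes its internal terms and the weights of its two outer ends. Close it into a periodic configuration with a bond of length 5; this configuration has $\Omega\ge0$. The closing bond exceeds the two weights by at most $0.0704+2\delta$. (At $\delta=0$ the excess is $0.0703$, $0.0168$, $0.0432$ for two, one, or no doublons at the ends.) The new tail terms total at most $\sum_{k\ge2}4kv_{5k}<0.0387$. Thus each run contributes at least $-0.130$. There are no more runs than clusters separating them, so $\Omega\ge0$.

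{\it Proof of Theorem 1(c).} The sum $\sum_k\bar v(kd)$ has a cusp at every rational $d>5$, so it is strictly convex. The function $\Phi_*$ is twice this sum plus a convex function. These properties pass to $e_0(\rho)$ through Eqs.~\eqref{eq:low} and \eqref{eq:mid}. Suppose $e_t$ had linear pieces of a fixed positive width in these ranges along a sequence $t\to0$. By Eq.~\eqref{eq:sandwich} and compactness $e_0$ would have one too, which is impossible.

\section{Stability against tunneling}

We now prove Theorem 2. Let $p$ be the right side of Eq.~\eqref{eq:thm2}, and let $\epsilon=\max(t,|\mu-\mu_*|)$. The Peierls condition gives $e_0(\rho_\alpha)=\mu_*\rho_\alpha-P_*$, so $|p-P_*|\le6\epsilon$ by Eq.~\eqref{eq:sandwich}. Define
\[
q_x=-(\mu-\mu_*)n_x+p-P_*,\qquad |q_x|\le8\epsilon,\qquad \eta(R)=4\sum_{r>R}r|v(r)| .
\]
Hopping across one link has norm $2t$.

{\it Step 1: a nonnegative classical energy.} Consider configurations $n$ on $\mathbb Z$ that equal a crystal $\gamma$ far to the left and a crystal $\gamma'$ far to the right. Let
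\[
\omega_x(n)=\tfrac12n_x\sum_yv(x-y)n_y-[\mu_*+\tfrac12v(0)]n_x+P_* .
\]
For a crystal, $\omega_x(\gamma)$ sums to zero over a period. It therefore equals $B_\gamma(x)-B_\gamma(x-1)$, with $B_\gamma$ periodic and of zero mean. The limit
\[
\cE(n)=\lim_{y\to-\infty,\ z\to\infty}\Big[\sum_{y<x\le z}\omega_x(n)+B_\gamma(y)-B_{\gamma'}(z)\Big]
\]
exists because $\eta(0)<\infty$, and it vanishes on crystals.

Call a translation class of crystals a type. Take configurations whose end types form a cycle, and string them together periodically at large separation. Equation~\eqref{eq:peierls} shows that their values of $\cE-\kappa\cD$ have a nonnegative sum. Fix a type $\alpha_0$, and let $G(\alpha)$ be the infimum of $\cE-\kappa\cD$ over configurations leading from $\alpha_0$ to $\alpha$. It is finite by the cycle inequality. Concatenation gives $G(\alpha')\le G(\alpha)+\cE(n)-\kappa\cD(n)$ for any $n$ leading from $\alpha$ to $\alpha'$. We redefine $\cE$ by adding $G(\alpha)-G(\alpha')$, in the spirit of the effective potentials of Ref.~\cite{GC}. Then
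\begin{equation}
\cE(n)\ge\kappa\,\cD(n).\label{eq:pos}
\end{equation}

To {\it cut} $n$ after a site $x$ using a crystal $\gamma''$, let $n^-$ equal $n$ up to $x$ and $\gamma''$ beyond it. Let $n^+$ equal $\gamma''$ up to $x$ and $n$ beyond it. The boundary terms cancel and the energy is quadratic, so
\begin{equation}
\cE(n)-\cE(n^-)-\cE(n^+)=\sum_{y\le x<z}v(z-y)(n_y-\gamma''_y)(n_z-\gamma''_z).\label{eq:cut}
\end{equation}
This error is always at most $\eta(0)$ in size. It is at most $\eta(R)$ for a {\it clean} cut, meaning that $n=\gamma''$ on the $R$ sites ending at $x$.

{\it Step 2: sectors.} A sector consists of a finite interval $\Lambda$, a number of atoms in $\Lambda$, and crystals $\gamma,\gamma'$ frozen to its left and right. Atoms hop only within $\Lambda$. Let $F$ be the lowest eigenvalue in the sector of
\[
K=H^{\rm hop}_\Lambda+\cE+\sum_{x\in\Lambda}q_x .
\]
The sector is {\it matched} if $\gamma=\gamma'$ and $\Lambda$ holds as many atoms as it does in $\gamma$. Otherwise it is {\it mismatched}, and $h$ equals different crystal heights on the two sides. We will prove that, for small $\epsilon$,
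\begin{equation}
F\ge-\kappa/4\ \text{ in every sector},\qquad F\ge\kappa/8\ \text{ in mismatched sectors with }\Lambda\neq\emptyset.\label{eq:claim}
\end{equation}

In a matched sector, repeat the ground state periodically in the background $\gamma$. Choose the period $L'$ to be a multiple of $M-1$ with $R\le L'-|\Lambda|<R+M$. The resulting state has exactly a crystal density $\rho_\alpha$. Its value of $H-\mu N+pL'$ per period is thus at least $L'[e_t(\rho_\alpha)-\mu\rho_\alpha+p]\ge0$. This value differs from $F$ only by the terms $q_x$ between copies and by cross terms of the form \eqref{eq:cut}. Hence, for every $R$,
\begin{equation}
F\ge-\eta(R)-8\epsilon(R+M).\label{eq:matched}
\end{equation}

{\it Step 3: locating a defect.} We show that a mismatched sector contains a normalized state $\psi$ with $\langle K\rangle_\psi\le F+A t$, all of whose configurations have a defect in one fixed window $J$. The constant $A$ depends only on $M$.

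For an interval $Y$, let $f_Y$ be the smallest fraction of its sites on which $h$ differs from a crystal height. A hop across the link $(x,x+1)$ changes only $h(x)$. So $f_Y$ changes by at most $1/|Y|$, and only for $|Y|$ of the links. Set $\ell_k=2^{k+1}M$ and $\theta=1/(4M)$. We need two facts about an interval of length $\ell_k$ with $k\ge1$. Both use that different crystal heights disagree on at least $\theta\ell_k$ of any $\ell_k/4$ consecutive sites.

(i) If the first and last quarters of $Y$ lie on opposite sides of $\Lambda$, then $f_Y\ge\theta$ throughout the sector. Indeed, no crystal height can agree with both frozen sides.

(ii) Let $Y_1,Y_2,Y_3$ be the left, middle, and right subintervals of length $\ell_k/2$. If $f_Y\ge\theta'$ with $\theta'\le\theta$, then some $f_{Y_i}\ge\theta'$. Otherwise $h$ agrees with a crystal height on each $Y_i$, with fewer than $\theta\ell_k/2$ exceptions. Consecutive $Y_i$ overlap on $\ell_k/4$ sites, so these three crystal heights coincide. That gives $f_Y<\theta'$, a contradiction.

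Put $\theta_k=\theta(1-2^{-(k+1)/4})$ and $\delta_k=\theta_k-\theta_{k-1}$. Suppose a normalized state $\psi$ is supported where $f_Y\ge\theta_k$, with $|Y|=\ell_k$. On that set define
\[
\phi_i=\min\big\{1,\max\{0,(f_{Y_i}-\theta_{k-1})/\delta_k\}\big\},\qquad \chi=\phi/|\phi|\in\mathbb R^3 .
\]
By (ii), $|\phi|\ge1$. A hop within this set therefore changes $\chi$ by at most $\sqrt3/(\ell_{k-1}\delta_k)$. In the occupation and spin basis $s$, the IMS localization formula~\cite{IMS} reads
\[
\sum_{i=1}^3\langle\chi_i\psi|K|\chi_i\psi\rangle-\langle\psi|K|\psi\rangle=-\frac12\sum_{s,s'}\bar\psi(s)H^{\rm hop}_{ss'}\psi(s')\,|\chi(s)-\chi(s')|^2 .
\]
Only $\ell_k$ links contribute, each with absolute row sums at most $2t$. The right side is thus at most $6t/(\ell_{k-1}\delta_k^2)=O(t\,2^{-k/2})$. Since $\sum_i\|\chi_i\psi\|^2=1$, one of the states $\chi_i\psi$, once normalized, exceeds the energy of $\psi$ by at most this amount. It is supported where $f_{Y_i}\ge\theta_{k-1}$.

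Start from the sector's ground state and a large interval as in (i), and iterate down to $k=0$. The costs sum to at most $At$. We end with a window $J$ of $2M$ sites on which $f_J\ge\theta_0>0$, as required.

{\it Step 4: removing the defect.} Fix $R\ge2M$ with $\eta(R)\le\kappa/8$, and then fix $Q$ with $\kappa\lfloor Q/(R+1)\rfloor\ge\kappa+2\eta(0)$. For small $\epsilon$, Eq.~\eqref{eq:matched} proves Eq.~\eqref{eq:claim} in matched sectors. For empty $\Lambda$, Eq.~\eqref{eq:pos} gives $F\ge0$. We treat the mismatched sectors by induction on $|\Lambda|$.

Take $\psi$ and $J$ from Step 3. Being a defect, $J$ intersects $\Lambda$. Extend $J$ by a flank of $Q$ sites on each side, to an interval $J'$. Decompose $\psi$ by the configuration on $J'$ and the numbers of atoms on either side of $J'$. Only hopping on the links touching $J'$ mixes these components, and it has zero expectation in each. Some normalized component therefore has energy at most $F+At+2t(|J'|+1)$.

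In that component, cut once in each flank. Use a clean cut whose $R$ sites lie in the flank if there is one. Otherwise cut at the flank's outer end, using any crystal. This produces configurations $n^-,n^0,n^+$, where $n^0$ is fixed and contains the defect $J$.

If both cuts are clean, the errors total at most $2\eta(R)$, and $\cE(n^0)\ge\kappa$. If a flank allows no clean cut, every block of $R+1$ of its sites contains a defect. Then $\cE(n^0)\ge\kappa+2\eta(0)$, which pays for both errors. In either case,
\[
\cE(n)\ge\cE(n^-)+\cE(n^+)+3\kappa/4 .
\]
The parts of $\Lambda$ outside the two cuts are strictly shorter than $\Lambda$. They define sectors for $n^\pm$, whose operators $K^\pm$ are each at least $-\kappa/4$ by induction. (If a part is empty, use Eq.~\eqref{eq:pos}.) The remaining terms $q_x$ lie in $J'$. Therefore
\[
F\ge-\frac\kappa2+\frac{3\kappa}4-At-2t(|J'|+1)-8\epsilon|J'|\ge\frac\kappa8
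\]
once $\epsilon\le\epsilon_0$, where $\epsilon_0$ does not depend on $\Lambda$. This proves Eq.~\eqref{eq:claim}.

Finally, on a chain of $L$ sites, $K$ differs from $H-\mu N+pL$ by boundary terms bounded uniformly in $L$. Equation~\eqref{eq:claim} then gives $e_t(\rho)-\mu\rho+p\ge0$ for every $\rho$. This is Eq.~\eqref{eq:thm2}.

\section{Number statistics in the phase separated regime}

To prove Theorem 1(b), set $\mu=\mu_t$, so that $\epsilon\le10t$. Ground states with $N/L\to\rho\in[\rho_A,\rho_B]$ have $\langle K\rangle=o(L)$. By Eq.~\eqref{eq:pos}, their mean number of defects per site is at most $10\epsilon/\kappa+o(1)$. Choose any $R\ge2M$. The probability that a randomly placed interval of $R+1$ sites contains a defect is then $O(tR)+o(1)$. For $\ell\le R$ this already bounds the probability of a wrong atom number, because $\ell$ is a multiple of both crystal periods.

For $\ell>R$, divide the chain into blocks of $\ell$ sites with a uniformly random offset. Measure the configuration on the last $R$ sites of every block, and the atom number of every block. This leaves the distribution of block numbers unchanged. It changes the mean energy by at most $2t(R+1)$ per block.

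Now cut after each block, cleanly whenever possible. By Eq.~\eqref{eq:cut}, the mean error per cut is at most $\eta(R)+O(tR)+o(1)$. Each block has become a sector. A block holding neither $\rho_A\ell$ nor $\rho_B\ell$ atoms is mismatched, and contributes at least $\kappa/8$ by Eq.~\eqref{eq:claim}. Every block contributes at least the right side of Eq.~\eqref{eq:matched}. Since the total energy is $o(L)$, the expected fraction $f$ of blocks with a wrong number obeys
\[
\kappa f/8\le2\eta(R)+O(tR)+o(1),
\]
with constants independent of $\ell$. For the dressed interaction, $\eta(R)=O(R^{-4})$. Taking $L\to\infty$ and $R$ of order $t^{-1/5}$ gives $f=O(t^{4/5})$. At $t=0$, take $R\to\infty$ instead.

\end{document}
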